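\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\supp}{supp}

\title{Homology classes and the complexity of torus-invariant\\ subvarieties of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elizondo, Fink and Garay L\'opez proved that a torus-invariant subvariety of a Grassmannian which is homologous to an orbit closure is an orbit closure. We show that the homology class of every invariant subvariety determines the dimension of its general orbit, by an explicit formula. We then decide for which flag varieties $G/P$ each of these two statements holds. For $G$ simple of rank at least three, both hold on complete flag varieties, Lagrangian Grassmannians and varieties of flags of consecutive dimensions in $\C^n$, and both fail in every other case.
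\end{abstract}

\section{Introduction}

The question studied here comes from the theory of Euler--Chow series. For a projective variety $X$, this is the series
\[
E_p(X)=\sum_\gamma \chi(\mathrm{Ch}_{p,\gamma}(X))\,t^\gamma,
\]
where $\mathrm{Ch}_{p,\gamma}(X)$ is the Chow variety of effective $p$-cycles of class $\gamma$. When a torus $T$ acts on $X$, only the invariant cycles contribute to the Euler characteristic \cite{LY}. One therefore wants to know what the $T$-invariant subvarieties with a given class have in common.

For the Grassmannian $\Gr(d,n)$ of $d$-dimensional subspaces of $\C^n$, Elizondo, Fink and Garay L\'opez \cite[Section 3.1]{EFG} proved that if one of these subvarieties is an orbit closure, then all of them are. Their proof detects orbits by the hook-shaped partitions in the Schubert expansion. It rests on Speyer's theorem \cite[Theorem 5.1]{Sp} that the hook coefficient of a connected matroid is its beta invariant. For recent work on the other coefficients of orbit classes, see \cite{LS} and its references.

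Orbit closures are the invariant subvarieties of complexity zero, where the \emph{complexity} is the codimension of a general orbit. The complexity is known for Schubert and Richardson varieties in complete flag varieties, by work of Tsukerman--Williams \cite{TW} and Gao--Hodges \cite{GH}. Buch, Chaput and Perrin \cite{BCP} showed that a Richardson variety is determined among invariant subvarieties by its \emph{equivariant} class. We consider arbitrary invariant subvarieties of arbitrary flag varieties, and use only their ordinary classes.

\subsection{Statement of results}

Let $Y\subset\Gr(d,n)$ be an invariant subvariety of positive dimension, and write $[Y]=\sum a_\lambda[X_\lambda]$, where $X_\lambda$ is the Schubert variety of dimension $|\lambda|$. Theorem~\ref{thm:grass} says that a general orbit in $Y$ has dimension
\[
\max\{\lambda_1+\ell(\lambda)-1 : a_\lambda\neq0\},
\]
with $\ell(\lambda)$ the number of parts. The theorem of \cite{EFG} is the case of complexity zero. We give formulas of the same kind for Lagrangian Grassmannians (Theorem~\ref{thm:grass}), for flags of consecutive dimensions (Theorem~\ref{thm:consec}), and for complete flag varieties of all types (Theorem~\ref{thm:full}).

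Our main result, Theorem~\ref{thm:main}, says that this list is complete. If $G$ is simple of rank at least three and $G/P$ is any other flag variety, then some orbit closure in $G/P$ has the same integral class as an invariant subvariety which is not an orbit closure. The same theorem determines when it is enough to know which Schubert coefficients are nonzero. Corollary~\ref{cor:prod} extends the classification to semisimple groups.

\subsection{Organization of the article}

Section~\ref{sec:prelim} fixes notation and recalls how a homology class controls the variety swept out by a vector bundle. Section~\ref{sec:sweep} computes the dimension of this variety for bundles of coisotropic subspaces, and applies the result to Grassmannians. Sections~\ref{sec:consec} and~\ref{sec:full} treat consecutive and complete flags. Section~\ref{sec:class} contains the counterexamples and the classification. We return to Euler--Chow series in Section~\ref{sec:EC}.

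\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.} We work over $\C$. Subvarieties are closed and irreducible, and $[n]=\{1,\dots,n\}$. Let $G$ be a connected reductive group with maximal torus, Borel subgroup and parabolic subgroup $T\subset B\subset P$, and let $X=G/P$. The root system is $\Phi$, its rank is $l$, and the simple roots $\alpha_1,\dots,\alpha_l$ are numbered as in Bourbaki. The roots of the Levi factor of $P$ form the subsystem $\Phi_I$ generated by the $\alpha_i$ with $i$ in a subset $I\subset[l]$. Thus $I=\emptyset$ gives $G/B$. We name $X$ by its type and the set $I$, as in $B_3\{1,2\}$.

Only the image of $T$ in the adjoint group matters, but the type is part of the data. For instance, $A_5\{2,3,4,5\}$ and $C_3\{2,3\}$ are both $\PP^5$, with different tori.

\subsection{Complexity and Schubert support}

For a $T$-invariant subvariety $Y\subset X$, let $r(Y)$ be the largest dimension of an orbit in $Y$. The \textbf{complexity} of $Y$ is $\cx(Y)=\dim Y-r(Y)$.

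Embed $X$ equivariantly in a projective space with a basis of weight vectors. The stabilizer of a point depends only on which of its coordinates are nonzero. The convex hull of the weights of those coordinates is a polytope of the same dimension as the orbit. Its vertices and edges correspond to the fixed points and invariant curves in the orbit closure. In particular, the general points of $Y$ share one stabilizer, which fixes $Y$ pointwise, and their orbits have dimension $r(Y)$. Since $X$ has only finitely many fixed points and invariant curves,
\begin{equation}\label{eq:two}
r(Y)\geq\min(2,\dim Y).
\end{equation}

The classes of the Schubert varieties $X_w$ are a basis of $H_*(X,\mathbb Z)$, and every effective class has nonnegative coefficients in this basis. The \textbf{support} $\supp Y$ is the set of $w$ for which $[X_w]$ occurs in $[Y]$.

\begin{defi}\label{def:props}
We consider three properties of $X$.
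\begin{itemize}
\item[(O)] Every invariant subvariety homologous to an orbit closure is an orbit closure.
\item[(C)] Invariant subvarieties with proportional classes have the same complexity.
\item[(S)] Invariant subvarieties with the same support have the same complexity.
\end{itemize}
\end{defi}

Clearly (S) implies (C), and (C) implies (O). The theorem of \cite{EFG} is that $\Gr(d,n)$ has property (O).

\subsection{Varieties swept out by vector bundles}

Let $U$ be a vector space and let $\cE\subset X\times U$ be a subbundle of rank $e\geq1$. A subvariety $Y\subset X$ sweeps out the subvariety
\[
\cE(Y)=\bigcup_{y\in Y}\cE_y\subset U.
\]
Such varieties are a standard tool in rigidity problems for Schubert classes; see \cite{Co}. We need the following form of the technique.

\begin{lem}\label{lem:sweep}
We have
\[
\dim\cE(Y)=e+\max\{j: c_j(U/\cE)\cap[Y]\neq0\}=\max_{w\in\supp Y}\dim\cE(X_w).
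\]
\end{lem}

\begin{proof}
Let $Z$ be the bundle of lines in $\cE|_Y$, with its maps $\pi:Z\to Y$ and $f:Z\to\PP(U)$. Let $\zeta$ be the pullback of the hyperplane class. By the definition of Segre classes \cite[Chapter 3]{Fu},
\[
\pi_*(\zeta^{e-1+j}\cap[Z])=c_j(U/\cE)\cap[Y].
\]
This vanishes if $e+j>\dim\cE(Y)$.

Suppose that $j\geq0$ and $e+j\leq\dim\cE(Y)$. Then every linear subspace $\Lambda\subset\PP(U)$ of codimension $e-1+j$ meets $f(Z)$. The pairs $(z,\Lambda)$ with $f(z)\in\Lambda$ form an irreducible variety. Those for which $\Lambda\cap\PP(\cE_{\pi(z)})$ is a single point form a nonempty open subset. So for general $\Lambda$ the cycle $f^{-1}(\Lambda)$, which represents $\zeta^{e-1+j}\cap[Z]$, has a component on which $\pi$ is generically finite. Its pushforward is effective and nonzero. This proves the first equality.

The same argument shows that all the classes $c_j(U/\cE)\cap[X_w]$ are effective. They cannot cancel in a positive combination, which gives the second equality.
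\end{proof}

\section{On the homology of invariant subvarieties}\label{sec:sweep}

In this section and the next, $T=(\C^*)^n$, with Lie algebra $\ft=\C^n$. Let $U=\C^n\oplus(\C^n)^*$, with coordinates $x_i,y_i$ and symplectic form $\omega=\sum dx_i\wedge dy_i$. An element $\xi\in\ft$ acts by $(x_i,y_i)\mapsto(\xi_ix_i,-\xi_iy_i)$. The moment map
\[
\mu:U\to\ft^*,\qquad \mu=(x_1y_1,\dots,x_ny_n),
\]
is $T$-invariant, and all its fibres have dimension $n$. It satisfies
\begin{equation}\label{eq:moment}
\langle\mu(u),\xi\rangle=\tfrac12\,\omega(\xi u,u),\qquad \langle d\mu_u(v),\xi\rangle=\omega(\xi u,v).
\end{equation}

\subsection{Coisotropic subspaces}

A linear subspace $C\subset U$ is \textbf{coisotropic} if it contains its symplectic complement $C^\omega$. For such a subspace put
\[
K(C)=\{\xi\in\ft:\xi C\subset C^\omega\}.
\]

\begin{lem}\label{lem:coiso}
The space $K(C)$ is spanned by vectors in $\{0,\pm1\}^n$, and there is $u\in C$ with $\dim(C+\ft u)=2n-\dim K(C)$.
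\end{lem}

\begin{proof}
For $u\in C$ let $K_u=\{\xi:\xi u\in C^\omega\}$. This space contains $K(C)$, and by \eqref{eq:moment} it is the annihilator of $d\mu_u(C)$. By generic smoothness, $\mu$ restricts to a submersion from a dense open set $C^\circ\subset C$ to the smooth locus of $\overline{\mu(C)}$. For $u\in C^\circ$, the space $K_u$ is the conormal space of $\overline{\mu(C)}$ at $\mu(u)$. It is therefore constant on each fibre of $\mu|_{C^\circ}$.

Fix $u\in C^\circ$ and $\xi\in K_u$, and let $F$ be the fibre through $u$. For $v\in F$ we have $\xi v\in C^\omega\subset C$ and $d\mu_v(\xi v)=0$. So the vector field $v\mapsto\xi v$ is tangent to the manifold $F$. For small $s$ it follows that $\exp(s\xi)u\in F$, and hence that $\xi\exp(s\xi)u\in C^\omega$. Expanding in $s$ gives $\xi^mu\in C^\omega$ for all $m\geq1$.

For odd $m$, the operator $\xi^m$ is the action of $(\xi_1^m,\dots,\xi_n^m)\in\ft$. Thus $K_u$ is closed under applying odd polynomials coordinatewise. If $\theta\neq0$ is a coordinate of $\xi$, some odd polynomial sends $\pm\theta$ to $\pm1$ and all other coordinates of $\xi$ to $0$. Hence $K_u$ is spanned by vectors in $\{0,\pm1\}^n$.

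There are finitely many such subspaces, so $K_u$ takes a constant value $K$ on a Zariski dense subset of $C$. That subset spans $C$, so $K=K(C)$. Choose $u$ in it with $(x_i(u),y_i(u))\neq(0,0)$ for every $i$. This is possible because the isotropic space $C^\omega$ contains none of the $n$ symplectic coordinate planes. Then $\ft u$ is Lagrangian and $\xi\mapsto\xi u$ is injective. Therefore
\[
(C+\ft u)^\omega=C^\omega\cap\ft u=K_u\,u
\]
has dimension $\dim K(C)$.
\end{proof}

\begin{obs}
Let $C=V\oplus V^\perp$, where $V^\perp$ is the annihilator of a subspace $V\subset\C^n$. In this case the lemma amounts to the known fact that a general master function of a connected hyperplane arrangement has a critical point \cite{OT}. It is closely related to the positivity of the hook coefficient in \cite{Sp}.
\end{obs}

\begin{prop}\label{prop:sweep}
Let $\cC\subset X\times U$ be a $T$-stable subbundle with coisotropic fibres, and let $Y\subset X$ be an invariant subvariety. For general $y\in Y$,
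\[
\dim\cC(Y)=2n-\dim K(\cC_y).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:coiso}, $K(\cC_y)$ takes finitely many values. The condition that it contain a given subspace is closed in $y$. So for general $y$ it equals $K=\bigcap_{z\in Y}K(\cC_z)$.

By \eqref{eq:moment}, $\mu$ maps $\cC(Y)$ into the annihilator of $K$. Hence $\dim\cC(Y)\leq n+(n-\dim K)$. Conversely, the invariance of $Y$ gives a map $T\times\cC_y\to\cC(Y)$. Its differential at $(1,u)$ has image $\cC_y+\ft u$, so Lemma~\ref{lem:coiso} gives the opposite inequality.
\end{proof}

\subsection{Grassmannians and Lagrangian Grassmannians}

We index the Schubert varieties of $\Gr(d,n)$ by partitions in a $d\times(n-d)$ rectangle. We index those of the Lagrangian Grassmannian $\LG(n)=C_n\{1,\dots,n-1\}$ by strict partitions with parts at most $n$. In both cases $\dim X_\lambda=|\lambda|$. Put $h(\emptyset)=0$, and otherwise
\[
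h(\lambda)=\lambda_1+\ell(\lambda)-1\ \text{ for }\Gr(d,n),\qquad h(\lambda)=\lambda_1\ \text{ for }\LG(n).
\]

\begin{teo}\label{thm:grass}
For every invariant subvariety $Y$ of $\Gr(d,n)$ or $\LG(n)$,
\[
r(Y)=\max_{\lambda\in\supp Y}h(\lambda),\qquad \cx(Y)=\min_{\lambda\in\supp Y}\bigl(|\lambda|-h(\lambda)\bigr).
\]
In particular these varieties have property \textup{(S)}.
\end{teo}

\begin{proof}
On $\LG(n)$ let $\cC$ be the tautological bundle. On $\Gr(d,n)$ let $\cC$ have fibre $V\oplus V^\perp$ at $V$. In both cases the fibres are Lagrangian, and $K(\cC_y)$ is the Lie algebra of the stabilizer of $y$. Proposition~\ref{prop:sweep} gives $\dim\cC(Y)=n+r(Y)$. It applies to the Schubert varieties as well, so Lemma~\ref{lem:sweep} gives $r(Y)=\max_{\lambda\in\supp Y}r(X_\lambda)$.

The open cell of $X_\lambda$ is a representation of $T$, and $r(X_\lambda)$ is the rank of its set of weights. For $\Gr(d,n)$ the weights are, after permuting coordinates, $\epsilon_{d+j}-\epsilon_i$ for the boxes $(i,j)$ of $\lambda$. They are the edges of a connected graph on $\lambda_1+\ell(\lambda)$ vertices, so their rank is $h(\lambda)$. For $\LG(n)$ they are, after a signed permutation, $\epsilon_i+\epsilon_j$ for $i\leq j\leq i+\lambda_i-1$. These span $\langle\epsilon_1,\dots,\epsilon_{\lambda_1}\rangle$.
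\end{proof}

For $\Gr(d,n)$, the theorem says that the matroid of a general point of $Y$ has exactly $n-\max_{\lambda\in\supp Y}h(\lambda)$ connected components.

\section{The case of flags of consecutive dimensions}\label{sec:consec}

For $0<a\leq b<n$, let $\Fl(a,\dots,b;n)$ be the variety of flags $V_a\subset V_{a+1}\subset\dots\subset V_b\subset\C^n$ with $\dim V_j=j$. We recover the dimension of the stabilizer of a flag by following the components of the matroids of the $V_j$ as $j$ grows. The bookkeeping is borrowed from the barcodes of persistent homology \cite{CEH}.

Fix a flag, regard $\ft$ as the algebra of diagonal matrices, and put
\[
K_{p,q}=\{\xi\in\ft:\xi V_q\subset V_p\}\qquad(a\leq p\leq q\leq b).
\]
The Lie algebra of the stabilizer of the flag is $\bigcap_jK_{j,j}$. Each $K_{j,j}$ is a unital subalgebra of $\ft$. Its minimal idempotents are the indicator vectors $e_E$ of the blocks of the finest partition of $[n]$ for which $V_j=\bigoplus_Ee_EV_j$. These blocks are the connected components of the matroid of $V_j$.

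\begin{defi}
A pair $(E,W)$ is \textbf{alive at $j$} if $e_E$ is a minimal idempotent of $K_{j,j}$ and $W=e_EV_j$. A \textbf{bar} is a pair which is alive at some $j$.
\end{defi}

\begin{lem}\label{lem:bars}
Each bar is alive on an interval of integers. The vectors $e_E$ of the bars alive throughout $[p,q]$ form a basis of $K_{p,q}$.
\end{lem}

\begin{proof}
The space $K_{p,q}$ is closed under multiplication. So it has a basis of minimal idempotents, and an identity element $e$. Let $p\leq j\leq q$. Then $K_{p,q}\subset K_{j,j}$, and for $\xi\in K_{p,q}$ and $\eta\in K_{j,j}$ we have
\[
\xi\eta V_q=\xi\eta eV_q\subset\xi\eta V_j\subset\xi V_q\subset V_p.
\]
Thus $K_{p,q}$ is an ideal of $K_{j,j}$, and each of its minimal idempotents $e_E$ is minimal in $K_{j,j}$. Also $e_EV_q\subset V_p$ implies $e_EV_p=e_EV_j=e_EV_q$. Hence $e_E$ comes from a bar alive throughout $[p,q]$.

Conversely, let $(E,W)$ be alive at $p$ and at $q$. Then $e_EV_q=W\subset V_p$, so $e_E\in K_{p,q}$. It is minimal there because it is minimal in $K_{p,p}$. By the first part, the bar is alive throughout $[p,q]$.
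\end{proof}

If a bar is alive exactly on $[p,q]$, call $p-\frac12$ and $q+\frac12$ its \textbf{ends}. Let $\Gamma$ be the graph on the set of bars in which two bars are adjacent when they share an end lying strictly between $a$ and $b$.

\begin{lem}\label{lem:graph}
The dimension of $\bigcap_jK_{j,j}$ is the number of connected components of $\Gamma$.
\end{lem}

\begin{proof}
An element $\xi\in\bigcap_jK_{j,j}$ is constant on the set $E$ of each bar. So it defines a function on the bars, and this function determines $\xi$. We show that the functions obtained are exactly those which are constant on the components of $\Gamma$.

For $a<j\leq b$, the bars with end $j-\frac12$ are those alive at exactly one of $j-1$ and $j$. Let $D_j\subset[n]$ be the complement of the sets of the bars alive at both. The bars alive at $j-1$ but not $j$ partition $D_j$, and so do those alive at $j$ but not $j-1$.

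Suppose $\xi\in\bigcap_iK_{i,i}$. It acts on the line $V_j/V_{j-1}$ by a scalar $\theta$, so $\xi-\theta\in K_{j-1,j}$. By Lemma~\ref{lem:bars}, $\xi$ equals $\theta$ on $D_j$. Thus $\xi$ takes the same value on adjacent bars.

Conversely, let $g$ be a function on the bars which is constant on the components of $\Gamma$. Let $\xi^{(j)}\in K_{j,j}$ be the sum of $g(E,W)e_E$ over the bars alive at $j$. Then $\xi^{(j-1)}$ and $\xi^{(j)}$ agree outside $D_j$, and they equal the same constant on $D_j$. So all the $\xi^{(j)}$ coincide, and their common value induces $g$.
\end{proof}

\begin{teo}\label{thm:consec}
The variety $\Fl(a,\dots,b;n)$ has property \textup{(S)}. Explicitly, for an invariant subvariety $Y$ put
\[
k_{p,q}=n-q+p-\max\{j:c_j(\C^n/V_q\oplus V_p^*)\cap[Y]\neq0\},
\]
with $k_{p,q}=0$ if $p<a$ or $q>b$. A general flag of $Y$ has
\[
k_{p,q}-k_{p-1,q}-k_{p,q+1}+k_{p-1,q+1}
\]
bars alive exactly on $[p,q]$. These numbers determine $\Gamma$, and $n-r(Y)$ is the number of components of $\Gamma$.
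\end{teo}

\begin{proof}
The bundle $\cC=V_q\oplus V_p^\perp$ has rank $n+q-p$, and $U/\cC=\C^n/V_q\oplus V_p^*$. Its symplectic complement is $V_p\oplus V_q^\perp$. So it is coisotropic, and $K(\cC_y)=K_{p,q}$. By Proposition~\ref{prop:sweep} and Lemma~\ref{lem:sweep}, a general flag of $Y$ has $\dim K_{p,q}=k_{p,q}$, and this number depends only on $\supp Y$. The count of bars follows from Lemma~\ref{lem:bars} by inclusion and exclusion. Lemma~\ref{lem:graph} finishes the proof.
\end{proof}

\section{The case of complete flags}\label{sec:full}

For $G/B$ the support is in general not enough, as Proposition~\ref{prop:noS} will show. We use instead the following criterion for numerical triviality, due to Kleiman \cite{Kl}, and recall its proof.

\begin{lem}\label{lem:hodge}
Let $Y\subset X$ be a subvariety and let $D$ be a divisor class on $X$ with $D\cap[Y]=0$. Then $D$ has degree zero on every curve in $Y$.
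\end{lem}

\begin{proof}
We may assume $m=\dim Y\geq2$. Let $H$ be very ample and let $C\subset Y$ be a curve. By Bertini's theorem, $m-2$ general hypersurfaces of large degree through $C$ cut $Y$ in an irreducible surface containing $C$. On a resolution of this surface we have $H^2>0$ and $D\cdot H=D^2=0$. By the Hodge index theorem, $D$ is numerically trivial there. Some curve of the resolution maps onto $C$, so $D\cdot C=0$.
\end{proof}

\begin{teo}\label{thm:full}
For every invariant subvariety $Y\subset G/B$, the number $r(Y)$ is the rank of the linear map
\[
H^2(G/B,\Q)\to H_*(G/B,\Q),\qquad D\mapsto D\cap[Y].
\]
In particular $G/B$ has property \textup{(C)}.
\end{teo}

\begin{proof}
We may take $G$ semisimple. A character $\chi$ of $T$ defines a homogeneous line bundle $\mathcal L_\chi$ whose fibre at the fixed point $wB$ has weight $w\chi$. This identifies $H^2(G/B,\Q)$ with the $l$-dimensional space of rational characters. Let $N$ be the kernel of the map in the statement. We must show that $\dim N=l-r(Y)$.

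Let $S$ be the identity component of the stabilizer of a general point of $Y$, so that $\dim S=l-r(Y)$. Let $L$ be its centralizer in $G$. At each point of the smooth variety $(G/B)^S$, the tangent space is the image of $\mathfrak g^S=\operatorname{Lie}L$. Hence the components of $(G/B)^S$ are $L$-orbits, and $Y$ lies in the $L$-orbit of a fixed point $wB$. The bundle $\mathcal L_\chi$ is trivial on this orbit whenever $w\chi$ extends to a character of $L$. The characters of the reductive group $L$ form a lattice of rank at least $\dim S$. Therefore $\dim N\geq l-r(Y)$.

For the opposite inequality, embed $G/B$ using a regular dominant weight $\rho$. Let $O\subset Y$ be the closure of a general orbit. Its polytope has dimension $r(Y)$, and its vertices are the weights $v\rho$ with $vB\in O$. Fix one such point $wB$.

Let $\chi$ be a character in $N$. By Lemma~\ref{lem:hodge}, $\mathcal L_\chi$ has degree zero on each invariant curve of $O$, so it has the same weight at the two fixed points of the curve. The edge graph of a polytope is connected, so $v\chi=w\chi$ for all $vB\in O$. For a Weyl-invariant inner product this gives
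\[
(v\rho,w\chi)=(v\rho,v\chi)=(\rho,\chi),
\]
independently of $v$. Thus the polytope lies in a translate of $(wN)^\perp$, and $r(Y)\leq l-\dim N$.
\end{proof}

\section{The remaining flag varieties}\label{sec:class}

Let $\Psi\subset\Phi$ be a closed root subsystem, with the positive roots inherited from $\Phi$. Let $G_\Psi$ be the reductive group generated by $T$ and the root subgroups of $\Psi$. Then $G_\Psi\cap P$ is parabolic in $G_\Psi$, with Levi roots $\Psi\cap\Phi_I$. So $X_\Psi=G_\Psi P/P\subset X$ is a flag variety of type $\Psi$.

\begin{lem}\label{lem:inherit}
Each of the properties \textup{(O)}, \textup{(C)}, \textup{(S)} passes from $X$ to $X_\Psi$.
\end{lem}

\begin{proof}
Both groups have maximal torus $T$, so invariance and complexity mean the same in $X_\Psi$ and in $X$. Pushforward preserves equality and proportionality of classes. It also preserves equality of supports, because it sends Schubert classes to effective classes.
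\end{proof}

\subsection{Counterexamples in ranks three and four}

\begin{prop}\label{prop:noO}
Property \textup{(O)} fails for $A_3\{2\}$. It also fails in types $B_3$, $C_3$ and $D_4$ for every nonempty proper subset $I$, except for $C_3\{1,2\}$.
\end{prop}

\begin{proof}
In Cases 1--5 we construct homologous invariant subvarieties $Y$ and $O$ of dimension $l$. The variety $Y$ will be fixed pointwise by a noncentral one-parameter subgroup of $T$, so it is not an orbit closure. The variety $O$ will satisfy $r(O)=l$, so it is one.

We use dual bases $e_i,f_i$ of weights $\epsilon_i,-\epsilon_i$, with coordinates $x_i,y_i$. In type $B$ there is one more basis vector $e_0$, of weight zero, with coordinate $z$. Write $T_i$ for the $i$th coordinate factor of $T$. Since homology is torsion free, classes may be compared over $\Q$.

\medskip\noindent\emph{Case 1: linear sections.} Define $Y$ and $O$ inside $X$ as follows.
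\[
\begin{array}{l|l|l|l}
 &X&Y&O\\ \hline
A_3\{2\}&\{\sum_{i=1}^4x_iy_i=0\}\subset\PP^3\times\PP^3&x_4=y_4=0&x_4=y_3=0\\[2pt]
D_4\{2,3,4\}&\{\sum_{i=1}^4x_iy_i=0\}\subset\PP^7&x_4=y_4=0&x_4=y_3=0\\[2pt]
B_3\{2,3\}&\{z^2+\sum_{i=1}^3x_iy_i=0\}\subset\PP^6&x_3=y_3=0&z=y_3=0\\[2pt]
C_3\{2,3\}&\PP^5&x_3=y_3=0&y_2=y_3=0
\end{array}
\]
In each row $Y$ and $O$ are integral complete intersections of the same two divisor classes, and the last factor of $T$ fixes $Y$. In the first row, an element of $T$ fixing a general point of $O$ has $t_1=t_2=t_3$ and $t_1=t_2=t_4$, so it is central. In the other rows, the weights of a general point of $O$ are $\pm\epsilon_1,\epsilon_2,\epsilon_3$ and possibly $-\epsilon_2$, together with $-\epsilon_4$ in type $D_4$. Their affine span has dimension $l$.

\medskip\noindent\emph{Case 2: $B_3\{1,2\}$.} Here $X$ is the six-dimensional quadric in the projectivized spin representation. The weights are $\frac12(\pm1,\pm1,\pm1)$, and the quadratic form pairs opposite weights. Let $Y$ be the $\PP^3$ spanned by the weight vectors whose first sign is $+$. Let $O$ be the $\PP^3$ spanned by those with an even number of minus signs. Both lie in $X$. They meet in a line, so they belong to the same ruling and are homologous. The group $T_1$ fixes $Y$, while the weights of $O$ form a tetrahedron.

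\medskip\noindent\emph{Case 3: $C_3\{3\}$ and $B_3\{3\}$.} Here $X$ consists of isotropic flags $V_1\subset V_2$. Let $S$ be the surface of isotropic planes $L\subset\langle e_3,f_3\rangle^\perp$ with $L\cap\langle e_1,e_2\rangle\neq0$. In type $C$ it is a quadric cone with $\det L^*=\mathcal O(1)$. In type $B$ it is a plane in the spinor variety $\PP^3$, with $\det L^*=\mathcal O(2)$. The filtration $L\subset L^\perp$ of the trivial bundle $\langle e_3,f_3\rangle^\perp$ gives $c(L)c(L^*)=1$, that is, $c_1^2=2c_2$. So on $S$,
\[
(c_1^2,c_2)=(2,1)\text{ in type }C,\qquad(c_1^2,c_2)=(4,2)\text{ in type }B.
\]
Let $S'$ be the surface of planes $\ell\oplus\ell'$, where $\ell'$ is a line in $\langle e_2,e_3\rangle$ and $\ell$ is an isotropic line in $\langle e_1,f_1\rangle$, respectively $\langle e_1,e_0,f_1\rangle$. It is the product of a line with a line, respectively with a conic, so it has the same Chern numbers.

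The classes $c_1,c_2$ generate the rational cohomology of the Grassmannian of isotropic planes. Hence $[S]=[S']$, and the preimages $Y,O\subset X$ of $S,S'$ are homologous. The group $T_3$ fixes $Y$. At a general point of $O$, the line $V_1$ has nonzero coordinates of weights $\pm\epsilon_1,\epsilon_2,\epsilon_3$, so $r(O)=3$.

\medskip\noindent\emph{Case 4: $C_3\{2\}$ and $B_3\{2\}$.} Here $X$ consists of isotropic flags $V_1\subset V_3$. With $S$ as in Case 3, let $Z$ be the $\PP^2$-bundle over $S$ formed by the flags with $V_3=L\oplus\C e_3$ and $L\in S$. Let $Y$ and $O$ be the divisors on $Z$ of the sections $x_3$ and $x_1$ of $V_1^*$. They are homologous, and $Y=\{V_1\subset L\}$ is a $\PP^1$-bundle over $S$ fixed by $T_3$.

The form $x_1$ vanishes on $L$ only if $f_1\in L$, which for $L\in S$ means $L=\langle f_1,e_2\rangle$. The fibre over this point is too small to be a component of a divisor. Over the rest of $S$, the divisor $O$ is a $\PP^1$-bundle. So $O$ is irreducible and has multiplicity one. By \eqref{eq:two}, $r(S)=2$. The group $T_3$ fixes $S$ and moves a general line in $(L\cap\ker x_1)\oplus\C e_3$. Hence $r(O)=3$.

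\medskip\noindent\emph{Case 5: $C_3\{1\}$ and $C_3\{1,3\}$.} The first of these consists of isotropic flags $V_2\subset V_3$. Its rational cohomology is generated by
\[
a=c_1(V_2^*),\qquad b=c_2(V_2^*),\qquad c=c_1((V_3/V_2)^*).
\]
For orthogonal lines $\ell\subset\langle e_1,e_2,e_3\rangle$ and $\ell'\subset\langle f_1,f_2,f_3\rangle$, put
\[
V_2=\ell\oplus\ell',\qquad V_3=(\langle e_1,e_2,e_3\rangle\cap\ell'^\perp)\oplus\ell'.
\]
These flags form a threefold $Y$, fixed by the subgroup $t_1=t_2=t_3$. It is a divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$. In terms of the hyperplane classes $h,h'$ we have $(a,b,c)=(h+h',\,hh',\,h'-h)$.

Next take lines $\ell\subset\langle e_3,f_3\rangle$ and $m\subset\langle e_1,e_2\rangle$. Let $m'\subset\langle f_1,f_2\rangle$ be the line orthogonal to $m$, and take a line $\ell'\subset m\oplus m'$. The flags
\[
V_2=\ell\oplus\ell',\qquad V_3=\ell\oplus m\oplus m'
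\]
form a threefold $O\cong(\PP^1)^3$. It is the product of the line of choices of $\ell$ with the quadric $x_1y_1+x_2y_2=0$ of choices of $\ell'$, so it has a dense orbit. Its three hyperplane classes $u,v,w$ can be named so that $\ell^*,m^*,m'^*,\ell'^*$ have first Chern classes $u,v,v,v+w$. Then $(a,b,c)=(u+v+w,\,u(v+w),\,v-w)$.

On both threefolds the six monomials of degree three take the values
\[
a^3=6,\qquad ab=2,\qquad ac^2=-2,\qquad a^2c=bc=c^3=0.
\]
Thus $[Y]=[O]$. Forgetting $V_3$ is injective on $Y$ and on $O$, so their images settle $C_3\{1,3\}$.

\medskip\noindent\emph{Case 6: the rest.} By Lemma~\ref{lem:inherit} it suffices to find a subsystem with $X_\Psi=A_3\{2\}$. For $B_3\{1\}$ and $B_3\{1,3\}$ take the long roots, with simple roots $\epsilon_2-\epsilon_3$, $\epsilon_1-\epsilon_2$, $\epsilon_2+\epsilon_3$. In type $D_4$, up to a symmetry of the diagram, two situations remain. If $2\in I$ and $1,3\notin I$, take the simple roots $\alpha_1,\alpha_2,\alpha_3$. If $2\notin I$ and $1\in I$, take $\alpha_2+\alpha_3$, $\alpha_1$, $\alpha_2+\alpha_4$.
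\end{proof}

\begin{prop}\label{prop:noS}
Property \textup{(S)} fails for $G/B$ in types $B_3$, $C_3$ and $D_4$.
\end{prop}

\begin{proof}
Let $X$ be the flag variety with $I=\{2\}$, and let $\pi:G/B\to X$ be the projection. For $i\neq2$, the Schubert divisor $D_i$ on $X$ is the pullback of an ample class on $G/P_i$, where $P_i$ is the maximal parabolic subgroup omitting $\alpha_i$. The nodes other than $2$ are pairwise nonadjacent. So the Schubert classes in $H^4(X)$ are indexed by $s_is_j$ and $s_2s_i$, for distinct $i,j\neq2$. By Chevalley's formula they are positive multiples of $D_iD_j$ and $D_i^2$. Two big and nef divisors on a surface have positive intersection. Hence all surfaces in $X$ which map generically finitely to every $G/P_i$ with $i\neq2$ have the same support.

Let $\Psi$ be the set of roots in the plane spanned by $\alpha_2$ and $\epsilon_1+\epsilon_2$. Let $\Psi'$ be the set of roots in the plane spanned by $\alpha_1$ and $\alpha_2+\dots+\alpha_l$. Both are irreducible of rank two, and for each $i$ both contain a root involving $\alpha_i$. So the images of $X_\Psi$ and $X_{\Psi'}$ in each $G/P_i$ have dimension at least two. By \eqref{eq:two}, general orbit closures $S\subset X_\Psi$ and $S'\subset X_{\Psi'}$ are surfaces which map generically finitely to each $G/P_i$. Thus $S$ and $S'$ have the same support, and so do the threefolds $\pi^{-1}(S)$ and $\pi^{-1}(S')$.

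Since $\alpha_2\in\Psi$, the variety $\pi^{-1}(X_\Psi)$ is the complete flag variety of $G_\Psi$. So $r(\pi^{-1}(S))=2$. On the other hand, $\alpha_2$ is not in the span of $\Psi'$. The connected centre of $G_{\Psi'}$, which fixes $X_{\Psi'}$ pointwise, therefore acts nontrivially on the fibre of $\pi$ over the base point. By homogeneity it acts nontrivially on every fibre over $X_{\Psi'}$. So $r(\pi^{-1}(S'))=3$.
\end{proof}

\subsection{The classification}

\begin{teo}\label{thm:main}
Let $G$ be simple and let $X=G/P$ with $P\neq G$. Properties \textup{(O)} and \textup{(C)} are equivalent for $X$, and they hold exactly in the following cases:
\begin{enumerate}
\item $G$ has rank at most two;
\item $G$ has type $A_{n-1}$ and $X=\Fl(a,a+1,\dots,b;n)$, which includes the Grassmannians;
\item $G$ has type $C_n$ and $X=\LG(n)$;
\item $X=G/B$.
\end{enumerate}
Property \textup{(S)} holds exactly in the first three cases.
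\end{teo}

\begin{proof}
In rank at most two, \eqref{eq:two} gives $r(Y)=\min(2,\dim Y)$, so (S) holds. The other positive statements are Theorems~\ref{thm:consec}, \ref{thm:grass} and~\ref{thm:full}.

Suppose that $X$ is not on the list. Then $l\geq3$ and $I$ is nonempty and proper. By Lemma~\ref{lem:inherit}, (O) fails once we find $\Psi$ such that $X_\Psi$ appears in Proposition~\ref{prop:noO}. Choose adjacent simple roots $\alpha\in\Phi_I$ and $\alpha'\notin\Phi_I$.

\emph{Type $A$.} The complement of $I$ is not an interval, so there are $i<j<k$ with $j\in I$ and $i,k\notin I$. The roots $\alpha_i+\dots+\alpha_{j-1}$, $\alpha_j$, $\alpha_{j+1}+\dots+\alpha_k$ give $A_3\{2\}$.

\emph{Type $B$.} The roots $\alpha,\alpha'$ lie in the span of three of the $\epsilon_i$. The roots in that span form a subsystem $\Psi$ of type $B_3$, and $\Psi\cap\Phi_I$ is nonempty and proper.

\emph{Type $C$.} If $l\in I$, choose $i\notin I$ and three coordinates including $i$, $i+1$ and $l$. They give a subsystem $\Psi$ of type $C_3$. The subsystem $\Psi\cap\Phi_I$ is proper and contains a long root, so $X_\Psi$ is covered by Proposition~\ref{prop:noO}. If $l\notin I$, then $I$ is a nonempty proper subset of $[l-1]$. So for some $i\leq l-2$ exactly one of $i,i+1$ lies in $I$. The coordinates $i,i+1,i+2$ give $C_3\{1\}$ or $C_3\{2\}$.

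\emph{Types $D$ and $E$.} Two edges of the Dynkin diagram with a common node define subsystems of type $A_2$ which are conjugate inside the $A_3$ that they span. Hence all edges define conjugate subsystems. It follows that $\alpha,\alpha'$ lie in a conjugate $\Psi$ of the standard $D_4$. Again $\Psi\cap\Phi_I$ is nonempty and proper.

\emph{Type $F_4$.} The subsystem $B_3$ with simple roots $\alpha_1,\alpha_2,\alpha_3$ works unless $I=\{4\}$ or $I=\{1,2,3\}$. In these two cases $\alpha_4,\alpha_3,\alpha_2$ give $C_3\{1\}$ and $C_3\{2,3\}$.

Thus (O), and with it (C) and (S), fails outside the list. Finally, every irreducible root system of rank at least three which is not of type $A$ contains $B_3$, $C_3$ or $D_4$ as a standard subsystem. So (S) fails for its complete flag variety, by Proposition~\ref{prop:noS} and Lemma~\ref{lem:inherit}.
\end{proof}

\begin{cor}\label{cor:prod}
A product $X=\prod X_i$ of flag varieties of simple groups has one of the properties \textup{(O)}, \textup{(C)}, \textup{(S)} if and only if every factor has it.
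\end{cor}

\begin{proof}
Necessity is Lemma~\ref{lem:inherit}. For sufficiency, Theorem~\ref{thm:main} lets us consider only (C) and (S). Let $Y\subset X$ be invariant, with images $Y_i$ under the projections $p_i$. Orbits in $X$ are products of orbits, so $r(Y)=\sum r(Y_i)$.

Let $H$ be ample. The first nonzero class in the sequence $p_{i*}(H^k\cap[Y])$, $k\geq0$, occurs at $k=\dim Y-\dim Y_i$, and it is a positive multiple of $[Y_i]$. These operators are linear and preserve effectivity. So $[Y]$ up to a scalar determines $[Y_i]$ up to a scalar, and $\supp Y$ determines $\supp Y_i$.
\end{proof}

\section{Link with Euler--Chow series}\label{sec:EC}

Let $X$ be $\Gr(d,n)$ or $\LG(n)$. Let $\mathcal I_\gamma\subset\mathrm{Ch}_{p,\gamma}(X)$ be the locus of invariant subvarieties of class $\gamma$. An invariant cycle is uniquely a sum of invariant subvarieties. So the fixed point formula of \cite{LY} and Macdonald's formula for symmetric products \cite{Ma} give
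\[
E_p(X)=\prod_\gamma(1-t^\gamma)^{-\chi(\mathcal I_\gamma)}.
\]
By Theorem~\ref{thm:grass}, all members of $\mathcal I_\gamma$ have the same complexity. Let $E_p^{(k)}$ be the product of the factors for which this complexity is $k$. For $\gamma=\sum a_\lambda[X_\lambda]$ write $t^\gamma=\prod t_\lambda^{a_\lambda}$.

\begin{cor}
Setting $t_\lambda=0$ in $E_p(X)$ for all $\lambda$ with $|\lambda|-h(\lambda)<k$ yields $\prod_{j\geq k}E_p^{(j)}$. Hence each $E_p^{(k)}$ is a quotient of two specializations of $E_p(X)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:grass}, the substitution kills $t^{[Y]}$ exactly when $\cx(Y)<k$.
\end{proof}

For $\Gr(d,n)$, the space $\mathcal I_\gamma$ is described in \cite{EFG} through subvarieties of the torus quotients of thin Schubert cells. Theorem~\ref{thm:grass} shows that $\gamma$ fixes the dimension of these subvarieties and the number of connected components of their matroids. We do not know whether $\gamma$ always fixes the ranks and sizes of the components as well.

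\end{document}
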